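\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\Ss}{\mathcal S}

\begin{document}

\title[Extensions of symmetric mapping class groups]{Extensions of symmetric
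mapping class groups are hierarchically hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetric mapping class group is the normalizer of a finite subgroup of
$\Mod(\Sigma)$; the hyperelliptic group is the basic example. We show that its
extension by $\pi_1\Sigma$ is a hierarchically hyperbolic group whenever the
quotient orbifold has complexity at least two. For closed surfaces, complexity
one is covered by the theorem of Dowdall, Durham, Leininger and Sisto on lattice
Veech groups, so all symmetric mapping class groups of closed surfaces are
geometrically finite in the sense that they proposed. It follows that the
orientation-preserving automorphism group of a cocompact Fuchsian group is
hierarchically hyperbolic, as are the Euclidean Artin groups of type $\tilde B_n$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix a compact connected oriented surface $\Sigma$ of negative Euler
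characteristic, together with an interior point $P$. Mapping classes preserve
orientation and need not fix the boundary pointwise. We study the following
groups.

\begin{definition}
The \emph{extension group} $\Gamma_H$ of a subgroup $H\le\Mod(\Sigma)$ is the
preimage of $H$ under the forgetful map $\Mod(\Sigma,P)\to\Mod(\Sigma)$. It fits
into the Birman sequence $1\to\pi_1\Sigma\to\Gamma_H\to H\to1$.
\end{definition}

\begin{definition}
A subgroup $H\le\Mod(\Sigma)$ is \emph{symmetric} if it is the normalizer of a
finite subgroup $Q$. We realize $Q$ by isometries of a hyperbolic metric with
geodesic boundary \cite{Ker}, and call $O=\Sigma/Q$ the \emph{quotient orbifold}.
\end{definition}

An orbifold $Y$ of genus $g$ with $b$ boundary components and $c$ cone points has
\emph{complexity} $\xi(Y)=3g-3+b+c$. Our main result is:

\begin{theorem}\label{thm:main}
Let $H\le\Mod(\Sigma)$ be symmetric, with quotient orbifold $O$. If
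$\xi(O)\ge2$, then $\Gamma_H$ is a hierarchically hyperbolic group.
\end{theorem}

\begin{corollary}\label{cor:main}
The following groups are hierarchically hyperbolic:
\begin{enumerate}[label=(\roman*)]
\item the extension group of the hyperelliptic mapping class group, in every
genus $g\ge2$;
\item the group $\Aut^+(\Gamma)$ of orientation-preserving automorphisms of a
cocompact Fuchsian group $\Gamma$;
\item the Euclidean Artin group of type $\tilde B_n$, for every $n\ge3$.
\end{enumerate}
\end{corollary}

The group $\Gamma_H$ acts on a complex of \emph{pointed curves}, which are the
multicurves in $\Sigma\setminus P$ that become symmetric when $P$ is filled in.
Section~\ref{sec:complex} describes this complex and its links, and
Section~\ref{sec:hyp} shows that they are hyperbolic. In Section~\ref{sec:hhg} we
add transversals to obtain a marking graph for $\Gamma_H$ and prove
Theorem~\ref{thm:main}. The corollary is deduced in Section~\ref{sec:app}.

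Our proof uses a theorem from Kopreski's work on multiarc and curve graphs \cite{Kop},
which builds on that of Vokes \cite{Vok}. Its guiding idea is that the coarse
geometry of a cocompact model depends only on its witnesses, so that one may pass
to whichever model is convenient, using markings when some witnesses are annuli.
Graphs of pointed curves are not invariant under $\PMod(\Sigma\setminus P)$, and
Kopreski's theorem does not apply to them directly. We show that each
\emph{ladder} in a suitable model lifts to a multiarc and curve graph on a
different surface, where the theorem does apply. Assembling a hyperbolic space
from ladders and tripods is an idea of Hamenst\"adt \cite{Ham} and of Mj and
Sardar \cite{MjS}.

\subsection{Background}

\subsubsection{Geometric finiteness}

For closed $\Sigma$, the group $\Gamma_H$ is word hyperbolic exactly when $H$ is
convex cocompact \cite{FM,Ham}. Mosher asked for a notion of geometric finiteness
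that is similarly reflected in $\Gamma_H$ \cite{Mos}. Dowdall, Durham, Leininger
and Sisto proved that extensions of lattice Veech groups are hierarchically
hyperbolic, and proposed this as the property to look for \cite{DDLS}. The
problem is then to decide which natural candidates have it. It has been
established for finitely generated Veech groups \cite{Bon}, for multicurve
stabilizers \cite{Rus}, and most recently for parabolically geometrically finite
groups with cyclic peripheral subgroups \cite{DDLRS}.

Each of those groups is reducible or hyperbolic relative to virtually abelian
subgroups. A symmetric group acts with finite covolume on the fixed set of $Q$ in
Teichm\"uller space, which is totally geodesic and has complex dimension
$\xi(O)$. It is thus a higher-dimensional analogue of a lattice Veech group. For
$\xi(O)\ge2$ it is irreducible and is not relatively hyperbolic \cite{AAS}, so
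none of these results applies. Theorem~\ref{thm:main} settles the problem for
this class. We do not treat branched covers other than orbifold covers, nor
Mosher's problem in general.

Had\v{z}iosmanovi\'c and Mangioni recently showed that outer automorphism groups
of one-ended hyperbolic groups are virtually hierarchically hyperbolic, under an
orientability hypothesis \cite{HM}. Corollary~\ref{cor:main}(ii) concerns the
full automorphism group. Part (iii) contributes to the problem of which Artin
groups are hierarchically hyperbolic \cite{HMS}. Among the Euclidean families,
types $\tilde A_n$ and $\tilde C_n$ were already known, since they have finite
index in mapping class groups \cite{CC}.

\subsubsection{Low-complexity cases}\label{sec:low}

If $\xi(O)=0$, then $H$ is finite and $\Gamma_H$ is word hyperbolic. If $\Sigma$
is closed and $\xi(O)=1$, then the fixed set of $Q$ is a Teichm\"uller disc and
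$H$ is a lattice Veech group, so \cite{DDLS} applies. For closed surfaces, the
conclusion of Theorem~\ref{thm:main} therefore holds for every finite group $Q$.

\subsubsection{Witnesses}

Let $S$ be a compact connected orientable surface with $\chi(S)<0$, other than a
pair of pants. A graph whose vertices are arc and curve systems on $S$ is
\emph{admissible} if it is connected, $\PMod(S)$ acts on it naturally, and
adjacent vertices have uniformly bounded intersection number. A \emph{witness} is
an essential subsurface, not a pair of pants, that meets every vertex.

\begin{theorem}[{Kopreski \cite[Thm.~1.3 and \S1.1]{Kop}}]\label{thm:kop}
An admissible graph is hierarchically hyperbolic with respect to projection to
its witnesses. It is Gromov hyperbolic if no two connected witnesses are
disjoint.
\end{theorem}

\subsubsection{Hierarchical hyperbolicity}

We refer to \cite{BHS} for the definition, and note that it passes to subgroups
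of finite index. We will verify a combinatorial criterion.

Let $X$ be a flag complex, and let $\M$ be a graph whose vertices are the maximal
simplices of $X$. Form $X^+$ from the $1$-skeleton of $X$ by joining every vertex
of $\mu$ to every vertex of $\mu'$ whenever $\mu,\mu'$ are adjacent in $\M$. For
a non-maximal simplex $\Delta$, possibly empty, let $\Sat(\Delta)$ be the set of
vertices of all simplices having the same link as $\Delta$. Let
$\cc(\Delta)\subset N_\Delta$ be the full subgraphs of $X^+$ spanned by
$\Lk(\Delta)$ and by the complement of $\Sat(\Delta)$, respectively.

\begin{theorem}[{Behrstock--Hagen--Martin--Sisto
\cite[Def.~1.8, Thm.~1.18]{BHMS}}]\label{thm:bhms}
Suppose that the following hold for some $\delta$.
\begin{itemize}[leftmargin=4em]
\item[\textbf{Ax.\ 1:}] Strictly increasing chains of links have bounded length.
\item[\textbf{Ax.\ 2:}] Each $\cc(\Delta)$ is $\delta$-hyperbolic and
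$(\delta,\delta)$-quasi-isometrically embedded in $N_\Delta$.
\item[\textbf{Ax.\ 3:}] Given non-maximal $\Delta,\Delta'$, call $\Lk(\Theta)$
\emph{common} if it lies in $\Lk(\Delta)\cap\Lk(\Delta')$ and
$\diam\cc(\Theta)\ge\delta$. If there is a common link, then $\Delta'$ lies in a
simplex whose link is contained in $\Lk(\Delta)$ and contains every common link.
\item[\textbf{Ax.\ 4:}] If distinct non-adjacent vertices $v,w$ of $\Lk(\Delta)$
lie in $\M$-adjacent maximal simplices, then they lie in $\M$-adjacent maximal
simplices that both contain $\Delta$.
\end{itemize}
Then $\M$ is a hierarchically hyperbolic space. If a group acts on $X$ with
finitely many orbits of links, inducing a metrically proper and cobounded action
on $\M$, then it is a hierarchically hyperbolic group.
\end{theorem}

\section{The complex of pointed curves}\label{sec:complex}

Fix $H$, $Q$ and $O$ as in Theorem~\ref{thm:main}. Write $E=\Gamma_H$ and
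$\xi=\xi(O)$, and let $f\colon\Sigma\to O$ be the quotient map. For an orbifold
$Y$, let $Y^\circ$ be the complement of its cone points. By \cite{BH,MH}, the
elements of $H$ are represented by homeomorphisms that cover homeomorphisms of
$O$, and $H/Q$ is a subgroup of finite index in $\Mod(O^\circ)$. A constant is
\emph{uniform} if it depends only on $\Sigma$ and $Q$.

\subsection{Regions}

Let $Y$ be a compact connected oriented hyperbolic orbifold with geodesic
boundary, and let $\tilde Y\subset\mathbb H^2$ be its universal cover. Thus
$\tilde O$ is also the universal cover of $\Sigma$. A \emph{curve} in $Y$ is an
isotopy class of essential, non-peripheral simple closed curves in $Y^\circ$. An
\emph{arc} is an isotopy class of essential simple arcs in $Y^\circ$ with ends on
$\partial Y$.

We represent curves and arcs by geodesics, orthogonal to $\partial Y$ in the case
of arcs, and use the following standard facts. The geodesic is simple and avoids
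the cone points, with two \emph{degenerate} exceptions: a curve bounding a disc
with exactly two cone points, both of order $2$, and an arc cutting off a disc
with exactly one cone point, of order $2$. In these cases the geodesic collapses
to a segment ending at the cone points, and the original class is the frontier of
a thin neighborhood of that segment. Distinct classes are disjoint exactly when
their geodesics are.

A system $m$ of disjoint curves and arcs lifts to a locally finite family of
disjoint \emph{walls} in $\tilde Y$. The closures of the complementary components
are the \emph{regions} of $m$. They are the vertices of a tree $T_m$ whose edges
are the walls. For $m'\subset m$ there is a collapse map $T_m\to T_{m'}$. These
trees and maps depend only on isotopy classes. A region of $m'$ determines a
subtree of $T_m$, as does any convex subset of $\tilde Y$. We will often use the
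\emph{Helly property}: finitely many pairwise intersecting subtrees have a common
vertex.

\begin{definition}
A \emph{pointed curve} in $Y$ is either a region of a curve $\gamma$, in which
case it lies \emph{over} $\gamma$, or a boundary line of $\tilde Y$, in which
case it is \emph{peripheral}. Two pointed curves are \emph{compatible} if they
intersect as subsets of $\tilde Y$ and do not lie over crossing curves. Otherwise
they \emph{cross}. Let $K(Y)$ be the flag complex whose edges join distinct
compatible pointed curves, and let $K=K(O)$.
\end{definition}

The terminology is explained by the following dictionary, which for curves is due
to Kent, Leininger and Schleimer \cite{KLS}. Let $S$ be a surface of finite type
with $\chi(S)<0$, with a point $P$ and a fixed lift $\tilde P$ to the universal
cover. Let $n$ be a system of disjoint curves and arcs, and let $R$ be a region of
$n$. Dragging an interior point of $R$ to $\tilde P$ by an isotopy of $S$ turns
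$n$ into a system $n_R$ in $S\setminus P$. We also allow $n$ to be a single curve
parallel to $\partial S$, provided that $R$ is the collar of a boundary line. We
then identify $R$ with that line.

\begin{lemma}\label{lem:dict}
The map $R\mapsto n_R$ is a bijection onto the isotopy classes of essential
systems in $S\setminus P$ that become $n$ when $P$ is filled in. The systems $n_R$
and $n'_{R'}$ are disjoint if and only if $n,n'$ are disjoint and
$R\cap R'\ne\varnothing$. Here disjoint systems may share components.
\end{lemma}

\begin{proof}
If a system in $S\setminus P$ becomes $n$, then its lifts correspond to the walls
of $n$ by their ends, so $\tilde P$ selects a region. This region is unchanged by
isotopies in $S\setminus P$. We obtain an inverse to $R\mapsto n_R$, since a point
can be moved anywhere in the interior of a region without meeting a wall.

The union of two disjoint systems becomes $n\cup n'$ with at most one component
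doubled, and a doubled pair bounds an annulus or rectangle containing $P$. So $P$
lies in a region of $n\cup n'$ or on one of its walls, and $R\cap
R'\ne\varnothing$. For the converse, place $P$ in $R\cap R'$, doubling a common
wall if necessary.
\end{proof}

A pointed curve of $O$ over $\gamma$ is a region of the geodesic multicurve
$f^{-1}(\gamma)\subset\Sigma$. We may therefore regard each vertex $x$ of $K$ both
as a convex subset of $\tilde O$ and as a multicurve in $\Sigma\setminus P$. In
the second description, compatible means disjoint. Thus $E$ acts on $K$. It
preserves the incidence relations between walls and regions, which can be read
off at infinity.

Let $T_x$ be the product of the Dehn twists about the components of $x$. Its image
in $\Mod(\Sigma)$ commutes with $Q$, so $T_x\in E$. It fixes every pointed curve
compatible with $x$. No nonzero power of $T_x$ fixes one that crosses $x$.

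\subsection{Links}

Let $\sigma$ be a simplex of $K$, and let $m$ be the set of curves under its
vertices. The \emph{cell} of $\sigma$ is $C=\bigcap_{x\in\sigma}x$, with
$C=\tilde O$ if $\sigma$ is empty. Cutting $O$ along the geodesics of $m$ gives
hyperbolic orbifolds with geodesic boundary, the \emph{components} of $O\setminus
m$.

\begin{lemma}\label{lem:links}
The cell $C$ is either a region of $m$, and $|\sigma|=|m|$, or a wall of $m$ or
boundary line of $\tilde O$, and $|\sigma|=|m|+1$. The link of $\sigma$ is the
join of the following complexes:
\begin{enumerate}[label=(\roman*)]
\item for each component $Y$ of $O\setminus m$ with $\xi(Y)\ge1$ that is not
covered by $C$, the complex of disjoint curves in $Y$;
\item if $C=\tilde Y$ is a region covering the component $Y$, the complex $K(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma$ has one vertex over each curve of $m$ and none that is peripheral,
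then $C$ is a region of $m$ by the Helly property. Two compatible regions of the
same curve meet along a wall. Any third pointed curve compatible with both lies
over a different curve and contains this wall in its interior. Likewise, a pointed
curve compatible with a boundary line contains it. This proves the first
statement.

Hence $y\notin\sigma$ lies in the link exactly when it meets $C$ and does not lie
over a curve crossing $m$. Suppose $y$ lies over a curve $\beta$ of a component
$Y$. If $C$ does not cover $Y$, then $y$ is the unique region of $\beta$
containing $C$. If $C=\tilde Y$, then $y$ is determined by $y\cap\tilde Y$, which
may be any region of $\beta$ in $\tilde Y$. Any other vertex of the link occurs
only when $C$ is a region, and meets $C$ in a boundary line $\lambda$ of $C$. It
is $\lambda$ itself or the region on the far side of $\lambda$, and each $\lambda$
occurs exactly once. The Helly property shows that compatibility is as described.
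\end{proof}

We call these join factors the \emph{pieces} of $\sigma$. They are
\emph{unpointed} in case (i) and \emph{pointed} in case (ii). The lemma has the
following consequences.
\begin{itemize}
\item Every maximal simplex of $K$ has $\xi+1$ vertices.
\item $E$ has finitely many orbits of simplices, since $H$ has finitely many
orbits of systems $m$ and $\pi_1\Sigma$ has finitely many orbits of cells for each.
\item Every piece is itself a link, and each of its vertices crosses another.
\item A piece of positive dimension is connected.
\end{itemize}
The last statement is standard for unpointed pieces. In $K(Y)$, the vertices over
one curve span a tree, the trees over disjoint curves are joined by an edge, and
each boundary line is adjacent to every such tree. This suffices, because either
$\xi(Y)\ge2$ or $\partial Y\ne\varnothing$.

A piece of dimension $0$ is either unpointed with $\xi(Y)=1$, or pointed with
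$\xi(Y)=0$. In the first case we say that two vertices differ by a \emph{flip} if
they are adjacent in the Farey graph of $Y$. In the second case the vertices are
the boundary lines of $\tilde Y$, and two differ by a \emph{flip} if they are
joined by a wall of some arc of $Y$. These relations depend only on the piece, as
a subcomplex of $K$.

\begin{definition}
For a piece $F$, let $\G(F)$ be the $1$-skeleton of $F$ if $\dim F\ge1$, and the
graph of flips if $\dim F=0$. For the pointed piece $K(Y)$ we also write $\G(Y)$.
\end{definition}

\begin{lemma}\label{lem:flips}
Let $F$ be a piece of dimension $0$. Then $\G(F)$ is connected, and the neighbors
of a vertex $x$ form finitely many $\langle T_x\rangle$-orbits. In particular,
$E$ has finitely many orbits of flips.
\end{lemma}

\begin{proof}
If $F$ is unpointed, then $\G(F)$ is a Farey graph, on which a power of $T_x$ acts
as a nonzero power of the twist about the curve under $x$. Suppose $F$ is pointed.
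Some system of arcs cuts $Y$ into discs with at most one cone point. Its regions
are compact polygons, so $\G(F)$ is connected. The element $T_x$ induces a
homeomorphism of $Y$ isotopic to the identity. It therefore acts on $\G(F)$ as a
deck transformation of $\tilde Y$, which is nontrivial and preserves the boundary
line corresponding to $x$. The stabilizer of this line is infinite cyclic, and $Y$
has only finitely many arcs.
\end{proof}

\subsection{Cutting and filling}\label{sec:fill}

A pointed curve \emph{cuts} a piece $F$ if it crosses some vertex of $F$. In
particular, every vertex of $F$ cuts $F$.

Suppose first that $F$ is an unpointed piece of $\sigma$, with orbifold $Y$.
Remove from $\tilde O$ the interiors of all regions of $m$ that cover $Y$, and let
$D$ be the component of the remainder that contains $C$. This set is closed and
convex, and it may be a line. Let $Y_1,\dots,Y_k$ be the components of
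$f^{-1}(Y)$. Shrinking them slightly and placing $P$ in $D$ makes them subsurfaces
of $\Sigma\setminus P$, whose isotopy classes do not depend on the position of $P$
in $D$. The vertices of $F$ are the preimages in $\bigcup Y_j$ of the curves of
$Y$.

Now suppose that $F=K(Y)$ is pointed, with cell $\tilde Y$. A \emph{pointed arc}
in $Y$ is a pair $(b,R)$ consisting of an arc $b$ and a region $R$ of $b$. We
define the \emph{trace} of a vertex $y$ of $K$ as follows.
\begin{itemize}
\item If $y$ misses the interior of $\tilde Y$, then it lies in the closed
half-plane cut off by a unique boundary line $\lambda$ of $\tilde Y$. Set
$\tr(y)=\lambda$.
\item Suppose $y$ meets the interior of $\tilde Y$ and lies over a curve $\gamma$
that enters the interior of $Y$. Then $\gamma\cap Y$ is a curve or a system of
arcs. Choose a component $b$, and let $\tr(y)$ be the region of $b$ containing
$y\cap\tilde Y$. This is a pointed curve or pointed arc in $Y$.
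\end{itemize}
In the remaining case, $y$ contains $\tilde Y$ and does not cut $F$. So the trace
is defined whenever $y$ cuts $F$, and it is the identity on $F$.

A pointed curve $w$ of $Y$ \emph{avoids} the pointed arc $(b,R)$ if either $w$ is
a boundary line contained in $R$, or $w$ meets $R$ and lies over a curve disjoint
from $b$.

\begin{lemma}\label{lem:Z}
To each pointed arc $(b,R)$ one can assign, naturally under homeomorphisms, a
finite nonempty set $Z(b,R)$ of pointed curves of $Y$. Each of its members is
compatible with every pointed curve that avoids $(b,R)$.
\end{lemma}

\begin{proof}
Let $w$ avoid $(b,R)$. A wall of a curve disjoint from $b$ that meets $R$ lies
entirely in $R$. So either $w\supset R$, or $w$ contains a complete geodesic lying
in $R$. If $R$ is compact, only the first case occurs, and we let $Z(b,R)$ be the
set of boundary lines meeting $R$.

Otherwise, let $R_0\subset R$ be the convex hull of the limit set of $R$. In both
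cases $w$ meets $R_0$. Each line in the frontier of $R_0$ is a boundary line of
$\tilde Y$, or a wall of a curve $\beta$ that bounds a regular neighborhood of
$b\cup\partial Y$. Such a curve $\beta$ does not cross any curve disjoint from
$b$, and its walls miss the interior of $R_0$. If such curves occur, let $Z(b,R)$
consist of their regions that contain $R_0$. If none occurs, then $R_0$ is a single
boundary line, since $R_0\ne\tilde Y$, and we let $Z(b,R)=\{R_0\}$.
\end{proof}

\begin{lemma}\label{lem:fill}
Let $\D$ be a set of vertices of a piece $F$ such that every vertex of $F$ crosses
some member of $\D$. If $y$ is compatible with all members of $\D$, then $y$ does
not cut $F$.
\end{lemma}

\begin{proof}
If $F$ is unpointed, then the curves under $\D$ fill $Y$, so the members of $\D$
fill each $Y_j$. Hence $y$ can be isotoped off $\bigcup Y_j$.

Let $F$ be pointed, and suppose that $y$ cuts $F$. We find a vertex $z\in F$
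compatible with all of $\D$, which is a contradiction. If $\tr(y)$ is a boundary
line $\lambda$, then every member of $\D$ meets both $y$ and $\tilde Y$, and hence
meets $\lambda$. Take $z=\lambda$. If $\tr(y)$ lies over a curve, then $y\in F$
and we take $z=y$.

Finally, suppose that $\tr(y)=(b,R)$ is a pointed arc and that $y$ lies over
$\gamma$. A non-peripheral $w\in\D$ lies over a curve disjoint from $\gamma$, and
meets $y\cap\tilde Y$ by the Helly property. If $w\in\D$ corresponds to a boundary
line $\lambda$ of $\tilde Y$, then $y$ meets $\lambda$ and no wall of $\gamma$
crosses $\lambda$, so $\lambda\subset R$. Thus all members of $\D$ avoid $(b,R)$,
and we take $z\in Z(b,R)$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $\sigma,\tau$ be simplices of $K$.
\begin{enumerate}[label=(\roman*)]
\item Let $\D$ be a set of pointed curves, each compatible with all vertices of
$\sigma$ and $\tau$. Let $\Pi\supset\sigma$ be maximal among simplices whose
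vertices are compatible with all of $\D$. Then $\Lk(\Pi)\subset\Lk(\tau)$.
\item If the vertices of $\sigma$ are compatible with those of $\Lk(\tau)$, then
$\sigma$ lies in a simplex $\Pi$ with $\Lk(\Pi)=\Lk(\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a piece of $\Pi$. By maximality, each vertex of $F$ crosses some
$w\in\D$. Then $w\in\Lk(\Pi)$, and so $w\in F$. By Lemma~\ref{lem:fill}, no vertex
of $\tau$ cuts $F$. Hence $F\subset\Lk(\tau)$, which proves (i).

For (ii), apply (i) with $\D$ the vertex set of $\Lk(\tau)$. Each member of $\D$
crosses another, so none lies in $\Pi$. Therefore $\D\subset\Lk(\Pi)$.
\end{proof}

\section{Hyperbolicity of pointed curve graphs}\label{sec:hyp}

Throughout this section, $Y$ is a compact connected oriented hyperbolic orbifold
with geodesic boundary, and either $\partial Y\ne\varnothing$ or $\xi(Y)\ge2$.
Constants may depend on $Y$.

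\begin{theorem}\label{thm:hyp}
The graph $\G(Y)$ is Gromov hyperbolic.
\end{theorem}

We first work in a model that includes arcs and omits the peripheral vertices.
This model is a bundle of trees, and we compare it with the corresponding bundle
for the surface $Y^\circ$.

\subsection{Two bundles of trees}

Let $\B$ be the graph of curves and arcs in $Y$, with edges given by disjointness.
It is connected. For closed $Y$ it is the curve graph. Otherwise the arcs span a
connected subgraph \cite{Hat}, and every curve is disjoint from an arc.

\begin{definition}
The graph $\Ss$ has a vertex $(b,R)$ for each vertex $b$ of $\B$ and each region
$R$ of $b$ in $\tilde Y$. Distinct vertices $(b,R)$ and $(b',R')$ are adjacent if
$b,b'$ are equal or disjoint and $R\cap R'\ne\varnothing$. The graph $\Ss^\circ$
is defined in the same way, using regions in the universal cover of the surface
$Y^\circ$.
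\end{definition}

Both graphs map to $\B$ with trees as fibers, so both are connected. For $b\ne
b'$, an edge between the fibers over $b$ and $b'$ is the same as a vertex of the
tree of $b\cup b'$.

\begin{lemma}\label{lem:upstairs}
The graph $\Ss^\circ$ is hyperbolic.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dict}, $\Ss^\circ$ is the disjointness graph of those curves,
and arcs with ends on $\partial Y$, in $Y^\circ\setminus P$ that remain essential
when $P$ is filled in. After replacing punctures by boundary components, it is an
admissible graph. By Theorem~\ref{thm:kop}, it suffices to show that no two
connected witnesses are disjoint.

An essential boundary curve of a witness cannot be a vertex of $\Ss^\circ$, so it
cuts off a pair of pants having $P$ as a cuff. Two disjoint curves of this kind
are isotopic. Hence two disjoint connected witnesses would have to be the annulus
about such a curve $c$ and the complement of the pair of pants. The complement is
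then not a pair of pants, so it contains an essential curve. This curve is a
vertex of $\Ss^\circ$ that misses the annulus, a contradiction.
\end{proof}

Without arcs, $\Ss^\circ$ is the surviving curve graph studied in \cite{GLP}. The
arcs allow us to treat orbifolds of complexity $0$ and $1$ along with the others.

\subsection{Ladders}

A \emph{section} of $\Ss$ or $\Ss^\circ$ assigns to each $b\in\B$ a vertex $s(b)$
over $b$, so that adjacent vertices go to adjacent vertices. The \emph{ladder}
$L(s,s')$ between two sections is the full subgraph spanned by the tree geodesics
$[s(b),s'(b)]$ for all $b\in\B$.

\begin{lemma}\label{lem:retract}
In either bundle, every ladder is a $1$-Lipschitz retract and hence is
isometrically embedded. The fiberwise median of three sections is a section.
\end{lemma}

\begin{proof}
Collapse maps between trees preserve medians. So if three vertices over $b$ are
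respectively adjacent to three vertices over $b'\ne b$, then their medians are
adjacent, as one sees in the tree of $b\cup b'$. This proves the second statement.
It also shows that sending a vertex $v$ over $b$ to the median of $v$, $s(b)$ and
$s'(b)$ is $1$-Lipschitz on edges between fibers. Within a fiber, this map is
projection to a segment of a tree.
\end{proof}

Choose a countable set $\Omega\subset\tilde Y$ with the following properties:
\begin{itemize}
\item no point of $\Omega$ lies on a wall of any $b\in\B$;
\item geodesic segments with ends in $\Omega$ miss the preimages of the cone
points;
\item $\Omega$ meets every region $R$, and every nonempty intersection of a
region with a boundary line.
\end{itemize}
Such a set can be chosen one point at a time, avoiding countably many lines at
each step. Each $p\in\Omega$ defines a section $s_p$ of $\Ss$, which selects the
regions containing $p$.

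\begin{lemma}\label{lem:lift}
There is $\delta_0$ such that $L(s_p,s_q)$ is $\delta_0$-hyperbolic for all
$p,q\in\Omega$.
\end{lemma}

\begin{proof}
Let $\alpha=[p,q]$ and $L=L(s_p,s_q)$. The walls of each $b$ cut $\alpha$ into
closed intervals $J$, and the vertices of $L$ are the pairs $(b,J)$. By the Helly
property, two of them are adjacent exactly when the classes are equal or disjoint
and the intervals meet.

The segment $\alpha$ projects into $Y^\circ$, so it lifts to a path $\alpha^\circ$
in the universal cover of $Y^\circ$. Let $m$ be a vertex of $\B$ or a pair of
adjacent vertices. Represent $m$ in $Y^\circ$ by its geodesics, replacing each
degenerate one by the frontier of its $\varepsilon$-neighborhood. In $\tilde Y$,
this replaces each degenerate wall by two equidistant curves. For small
$\varepsilon$, the segment $\alpha$ crosses each of the resulting lines at most
once. Hence $\alpha^\circ$ crosses each lift of $m$ at most once, and traces a
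geodesic in the tree of $m$ for $Y^\circ$.

The endpoints of $\alpha^\circ$ therefore define two sections of $\Ss^\circ$,
whose ladder $L^\circ$ is also described by intervals of $\alpha$. The only
difference from $L$ is that each crossing with a degenerate wall has become a
short extra interval. Sending each extra interval to one of its two neighbors
gives a $1$-Lipschitz map $L^\circ\to L$. The inclusion of vertex sets $L\to
L^\circ$ is a $2$-Lipschitz right inverse with $1$-dense image. So $L$ and
$L^\circ$ are quasi-isometric with absolute constants. By
Lemmas~\ref{lem:upstairs} and~\ref{lem:retract}, the hyperbolicity constant of
$L^\circ$ does not depend on $p$ and $q$.
\end{proof}

We use the criterion of Masur--Schleimer and Bowditch \cite{MS,Bow}. Suppose each
pair of vertices of a connected graph lies in a chosen connected subgraph. If
these subgraphs form uniformly slim triangles, and have uniformly bounded diameter
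for equal or adjacent vertices, then the graph is hyperbolic.

\begin{proposition}\label{prop:S}
The graph $\Ss$ is hyperbolic.
\end{proposition}

\begin{proof}
For each vertex $v$, choose $p(v)\in\Omega$ in its region. Join $v$ to $v'$ by a
geodesic in $L(s_{p(v)},s_{p(v')})$. By Lemma~\ref{lem:retract} this is a geodesic
of $\Ss$, so only slimness needs proof.

Given $v_1,v_2,v_3$, let $s_i=s_{p(v_i)}$ and let $c$ be the median section. Put
$L_{ij}=L(s_i,s_j)$, $L_i=L(s_i,c)$ and $L_0=L(c,c)$. All of these are
isometrically embedded in $\Ss$. For $i\ne j$ we have $L_{ij}=L_i\cup L_j$ and
$L_i\cap L_j=L_0$.

Every edge of $L_{ij}$ lies in $L_i$ or $L_j$. This is clear within a fiber. An
edge between the fibers over $b$ and $b'$ comes from a vertex of $T_{b\cup b'}$ on
the segment determined by $s_i$ and $s_j$. That vertex lies on one side of the
median, and so do both of its images. Consequently the chosen geodesic from $v_i$
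to $v_j$ meets $L_0$.

Let $u_i$ be a vertex of $L_0$ nearest to $v_i$. Choose geodesics
$[v_i,u_i]\subset L_i$ and $[u_i,u_j]\subset L_0$. The ladder $L_{ij}$ is
$\delta_0$-hyperbolic and $L_0$ is isometrically embedded in it. So any geodesic
in $L_{ij}$ from $v_i$ to a point of $L_0$ passes near $u_i$, and likewise for
$j$. It follows that the chosen geodesic from $v_i$ to $v_j$ lies at Hausdorff
distance bounded in terms of $\delta_0$ from
\[
[v_i,u_i]\cup[u_i,u_j]\cup[u_j,v_j].
\]
The triangle $u_1u_2u_3$ lies in $L_0\subset L_{12}$, so it is $\delta_0$-slim.
Hence the original triangle is slim, with a constant depending only on $\delta_0$.
\end{proof}

\subsection{Changing the model}

Form $\A(Y)$ from $\Ss$ by adding a vertex for each boundary line $\lambda$,
joined to all $(b,R)$ with $R\cap\lambda\ne\varnothing$. The vertices of $\A(Y)$
are the pointed curves and pointed arcs of $Y$. Extend the assignment $Z$ of
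Lemma~\ref{lem:Z} by setting $Z(w)=\{w\}$ for pointed curves.

\begin{lemma}\label{lem:model}
The graph $\A(Y)$ is hyperbolic. The map $Z\colon\A(Y)\to\G(Y)$ is a
quasi-isometry, coarsely inverse to the inclusion of vertex sets.
\end{lemma}

\begin{proof}
Any two neighbors of $\lambda$ lie in a ladder $L(s_p,s_q)$ with
$p,q\in\Omega\cap\lambda$, and this ladder consists of neighbors of $\lambda$. By
Lemma~\ref{lem:retract}, the sets of neighbors span connected, uniformly
quasiconvex subgraphs of $\Ss$. Coning off such a family in a hyperbolic graph
gives a hyperbolic graph \cite[Prop.~2.6]{KR}.

The group of lifts to $\tilde Y$ of orientation-preserving homeomorphisms of the
orbifold $Y$ acts on $\A(Y)$ and $\G(Y)$ with finitely many orbits of vertices and
edges. Both graphs are connected. The inclusion and $Z$ are equivariant, and send
vertices to finite nonempty sets. Checking one representative of each orbit shows
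that they are coarsely Lipschitz and coarsely inverse.
\end{proof}

Theorem~\ref{thm:hyp} follows. Unpointed pieces give ordinary curve graphs, which
are hyperbolic by \cite{MM1}. Since there are finitely many orbits of pieces, the
graphs $\G(F)$ are uniformly hyperbolic.

\section{Hierarchical hyperbolicity of the extension group}\label{sec:hhg}

We construct projections to pieces and to annuli, use them to define a marking
graph, and check the hypotheses of Theorem~\ref{thm:bhms}. The projections of
$\Sigma\setminus P$ cannot be used as they stand, because a pointed curve may
project to unrelated points in different components of a symmetric subsurface. The
position of its region tells us which component to use.

\subsection{Projections to pieces}

\begin{proposition}\label{prop:proj}
For each piece $F$ there is a map $\pi_F$ from the pointed curves cutting $F$ to
$\G(F)$, uniformly close to the identity on $F$, with the following property. If
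$y,y'$ cut $F$, and are compatible or differ by a flip, then $\pi_F(y)$ and
$\pi_F(y')$ are uniformly close.
\end{proposition}

\begin{proof}
We first reduce to compatible pairs. Suppose that $y,y'$ differ by a flip in
$\Lk(\rho)$, where $\rho$ has codimension one. If some vertex of $\rho$ cuts $F$,
then it is compatible with both $y$ and $y'$. Otherwise
Lemma~\ref{lem:extend}(ii) gives $\Pi\supset\rho$ with $\Lk(\Pi)=F$. Since $F$ is
nonempty, $\Pi=\rho$, and $y,y'$ are adjacent in $\G(F)$. So assume from now on
that $y,y'$ are compatible.

Suppose $F=K(Y)$ is pointed. Let $\pi_F(y)$ be a point of $Z(\tr(y))$. By
Lemma~\ref{lem:model}, it suffices to show that the two traces are equal or
adjacent in $\A(Y)$. If both $y$ and $y'$ miss the interior of $\tilde Y$, then
they lie behind the same boundary line, since they intersect. If only $y$ does,
then $y'$ meets the line $\tr(y)$. If neither does, then $y\cap y'\cap\tilde
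Y\ne\varnothing$ by the Helly property, and the arcs or curves defining the traces
are disjoint or equal. This proves the pointed case.

Suppose $F$ is unpointed, and let $Y$, $D$ and $Y_1,\dots,Y_k$ be as in
Section~\ref{sec:fill}. Taking preimages embeds the curve graph $\G(F)$ of $Y$
quasi-isometrically in the curve graph of $Y_j$, by Rafi and Schleimer \cite{RS}.
Nearest point projection gives a coarsely Lipschitz retraction $r_j$ onto it. For
a multicurve $y$ in $\Sigma\setminus P$ that meets $Y_j$ essentially, let
$\pi_j(y)\in\G(F)$ be the image under $r_j$ of its subsurface projection to $Y_j$.
If two disjoint multicurves both meet $Y_j$ essentially, their images under
$\pi_j$ are uniformly close \cite[Lem.~2.3]{MM2}. We distinguish two cases for a
pointed curve $y$ that cuts $F$.

\emph{Case 1: $y$ meets $D$.} Then $y$ lies over a curve $\gamma$ that enters the
interior of $Y$, for otherwise it would be compatible with all of $F$. Placing $P$
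in $y\cap D$ shows that $y\cap Y_j$ is the preimage of $\gamma\cap Y$. Choose a
curve $\beta$ of $Y$ that does not cross some component of $\gamma\cap Y$, taking
$\beta=\gamma$ if $\gamma\subset Y$. Then $\pi_j(y)$ is uniformly close to $\beta$
for every $j$. Set $\pi_F(y)=\beta$.

\emph{Case 2: $y$ misses $D$.} Then $y$ lies in a component of $\tilde O\setminus
D$, which is an open half-plane bounded by a line $\ell\subset D$. Let $\tilde Y$
be the region covering $Y$ that borders $\ell$ on this side, and let $Y_j$ be its
image in $\Sigma$. We claim that $y$ meets $Y_j$ essentially, and we set
$\pi_F(y)=\pi_j(y)$.

The claim is clear if $y$ lies over a curve entering the interior of $Y$.
Otherwise $y$ misses the interior of $\tilde Y$, since it does not contain $\ell$.
It therefore lies behind a second boundary line $\ell'$ of $\tilde Y$. A filling
pair of curves in $Y$ has a wall that separates $\ell$ from $\ell'$. This wall
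separates $D$ from $y$. By Lemma~\ref{lem:dict}, the corresponding curve of
$Y_j\subset\Sigma\setminus P$ crosses $y$, which proves the claim.

If $y$ and $y'$ are both in Case 2, then they lie in the same half-plane and so
use the same index $j$. In Case 1, any index may be used. Thus a single map
$\pi_j$ coarsely computes both projections, and they are uniformly close.
\end{proof}

\subsection{Projections to annuli}

Let $c$ be a curve in an oriented surface, and let $u,v$ be multicurves crossing
it. Write $\tw_c(u,v)$ for the algebraic intersection number of a lift of $u$ and
a lift of $v$ that cross the annular cover of $c$. The following standard
properties hold up to a uniform additive error \cite[\S2.4]{MM2},
\cite[\S2]{BKMM}.
\begin{itemize}
\item The number $\tw_c(u,v)$ is independent of the lifts, invariant under mapping
classes, and bounded in terms of $i(u,v)$.
\item We have $\tw_c(u,w)=\tw_c(u,v)+\tw_c(v,w)$.
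\item If $T$ is a multitwist in which $c$ has exponent $n$, then $\tw_c(u,Tu)=n$.
\item If $c$ is non-peripheral in a subsurface $V$, then $\tw_c(u,v)$ can be
computed in $V$ from the arcs and curves $u\cap V$ and $v\cap V$.
\end{itemize}
We write $\approx$ for equality up to a uniform additive error.

\begin{proposition}\label{prop:twist}
For each vertex $x$ of $K$ there is a real function $\varphi_x$ on the pointed
curves crossing $x$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\varphi_{gx}(gy)-\varphi_{gx}(gy')\approx\varphi_x(y)-\varphi_x(y')$ for
all $g\in E$;
\item $\varphi_x(T_x^ny)-\varphi_x(y)\approx n$ for all $n\in\mathbb Z$;
\item $\varphi_x(y)\approx\varphi_x(y')$ if $y,y'$ are compatible, or if they
differ by a flip in a piece of dimension $0$ that contains $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:flips}, pointed curves that differ by a flip have uniformly
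bounded intersection number in $\Sigma\setminus P$. If $x$ is peripheral, then it
is a single curve, and $\varphi_x(y)=\tw_x(y_0,y)$ works for any fixed $y_0$
crossing $x$.

Suppose that $x$ lies over $\gamma$ and has components $x_1,\dots,x_d$. Use bars
for images in $\Sigma$. Call a pointed curve $y$ that crosses $x$ \emph{near} if
$y\cap x\ne\varnothing$ in $\tilde O$, and \emph{far} otherwise.

A near pointed curve $u$ lies over a curve crossing $\gamma$, so $\bar u$ crosses
every $\bar x_j$. For near $u,u'$ the multicurves $\bar u,\bar u'$ are
$Q$-invariant. Hence $\tw_{\bar x_j}(\bar u,\bar u')$ is coarsely independent of
$j$, and we denote it by $t(u,u')$. Fix a near $u_0$, and for near $u$ define
\[
\varphi_x(u)=\sum_{j=1}^d\tw_{x_j}(u_0,u)-(d-1)\,t(u_0,u).
\]

\begin{claim}\label{claim:wall}
Let $\ell$ be a wall bounding the region $x$ and covering $\bar x_j$. If $u,u'$
are near and both meet $\ell$, then
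$\varphi_x(u')-\varphi_x(u)\approx\tw_{x_j}(u,u')$.
\end{claim}

\begin{proof}[Proof of claim]
Let $A$ be a thin annulus about $\bar x_j$, and let $V=\Sigma\setminus A$. We can
realize both $x$ and $u$ by geodesics in $\Sigma$, with $P$ placed in $A$, at the
image of a point of $x\cap u$ close to $\ell$. The same is true for $x$ and $u'$.
The two positions of $P$ differ by an isotopy supported in $A$, which moves $P$
parallel to $\ell$. So $V$ is the same subsurface of $\Sigma\setminus P$ in both
pictures, and $u,u'$ meet it in the same arcs as $\bar u,\bar u'$ do. For $i\ne j$
the curve $x_i$ is non-peripheral in $V$, whence $\tw_{x_i}(u,u')\approx t(u,u')$.
These $d-1$ terms cancel the last term of the definition.
\end{proof}

A far pointed curve $y$ lies in the open half-plane behind a unique wall $\ell$ of
$x$. Say $\ell$ covers $\bar x_j$. Then $y$ crosses $x_j$ by Lemma~\ref{lem:dict}.
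Choose a near $u$ that meets $\ell$; any region of a curve crossing $\gamma$ that
contains a point of $\ell$ will do. Define
\[
\varphi_x(y)=\varphi_x(u)+\tw_{x_j}(u,y).
\]
By Claim~\ref{claim:wall}, this is coarsely independent of $u$.

Differences of values of $\varphi_x$ are thus coarsely independent of all choices,
which gives (i). For near $u$ we have
$\varphi_x(T_x^nu)-\varphi_x(u)\approx dn-(d-1)n=n$. Together with (i), this gives
(ii) in general.

In (iii), the multicurves $y,y'$ have bounded intersection number. The conclusion
is therefore immediate if both are near, or if both are far and lie behind the
same wall. Compatible far pointed curves intersect, so they do lie behind the same
wall. If $y$ is near and is compatible with a far $y'$, then $y$ meets the wall
behind which $y'$ lies, and we may take $u=y$ in the definition of
$\varphi_x(y')$.

Finally, let $x,y,y'$ lie in a piece of dimension $0$. If the piece is unpointed,
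then all three contain its cell, so $y$ and $y'$ are near. If it is pointed, then
$x,y,y'$ correspond to three boundary lines of its cell. In that case $y$ and $y'$
are far, and both lie behind the line corresponding to $x$.
\end{proof}

\begin{definition}
Let $\Lambda_x$ be the graph whose vertices are the pointed curves crossing $x$,
with distinct $y,y'$ adjacent if $|\varphi_{gx}(gy)-\varphi_{gx}(gy')|\le k_0$ for
all $g\in E$.
\end{definition}

We fix a uniform $k_0$ that is large compared with the errors in
Proposition~\ref{prop:twist}. By (i) and (ii), $\Lambda_x$ is then connected and
$\varphi_x\colon\Lambda_x\to\mathbb R$ is a uniform quasi-isometry. The group
$\langle T_x\rangle$ acts properly and coboundedly on $\Lambda_x$, and each $g\in
E$ induces an isomorphism $\Lambda_x\to\Lambda_{gx}$.

\subsection{The pointed marking graph}

We use a blow-up of the kind described for mapping class groups in \cite{BHMS}.
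Over each vertex $x$ of $K$, take a \emph{base vertex} $x$, and join it to a
\emph{transversal} $(x,t)$ for each vertex $t$ of $\Lambda_x$. Join all vertices
over $x$ to all vertices over $x'$ whenever $x,x'$ are adjacent in $K$. Let $X$ be
the resulting flag complex and $p\colon X\to K$ the projection. A maximal simplex
of $X$ is a \emph{marking} $(\sigma,t)$, consisting of a maximal simplex $\sigma$
of $K$ and a vertex $t_x\in\Lambda_x$ for each $x\in\sigma$.

\begin{definition}
The graph $\M$ has the markings as vertices. Two markings $(\sigma,t)$ and
$(\sigma',t')$ are adjacent if they differ by either
\begin{enumerate}[label=(\roman*)]
\item \emph{a twist:} $\sigma=\sigma'$, and $t,t'$ agree except at one $x$, where
they are adjacent in $\Lambda_x$; or
\item \emph{a flip:} $\sigma=\rho\cup\{x\}$ and $\sigma'=\rho\cup\{x'\}$, where
$x,x'$ differ by a flip in $\Lk(\rho)$, $t_x=x'$, $t'_{x'}=x$, and $t,t'$ agree on
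$\rho$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:action}
The graph $\M$ is connected, and the action of $E$ on it is metrically proper and
cobounded.
\end{proposition}

\begin{proof}
Links in $K$ of positive dimension are connected, and links of dimension $0$ are
connected by flips. By induction on dimension, any two maximal simplices of a link
are joined by a sequence of flips. In particular this holds in $K$ itself. Twists
connect all markings over a given $\sigma$, so $\M$ is connected.

Call $(\sigma,u)$ \emph{clean} if each $u_x$ differs from $x$ by a flip in
$\Lk(\sigma\setminus x)$. Then $u_x$ is fixed by $T_{x'}$ for every other
$x'\in\sigma$. By Lemma~\ref{lem:flips}, the possible choices of $u_x$ form
finitely many $\langle T_x\rangle$-orbits. This has three consequences.
\begin{enumerate}[label=(\alph*)]
\item The group $A_\sigma=\langle T_x:x\in\sigma\rangle\cong\mathbb Z^{\xi+1}$
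acts freely on the clean markings over $\sigma$, with finitely many orbits.
\item There is a uniform $k_1$ such that each marking $(\sigma,t)$ has a
\emph{cleaning}, meaning a clean marking $(\sigma,u)$ with each $u_x$ within $k_1$
of $t_x$ in $\Lambda_x$.
\item For fixed $\sigma$, a bounded subset of $\Lambda_x$ contains only finitely
many choices of $u_x$.
\end{enumerate}
Coboundedness follows from (a) and (b).

The stabilizer of $\sigma$ in $E$ maps to the stabilizer in $H$ of a pants
decomposition of $O^\circ$, which is virtually $\mathbb Z^\xi$. The kernel of this
map lies in $\pi_1\Sigma$ and preserves the cell of $\sigma$. This cell is a line,
so the kernel is cyclic. The stabilizer of $\sigma$ is therefore virtually
polycyclic of Hirsch length at most $\xi+1$, and contains $A_\sigma$ with finite
index. By (a), clean markings have finite stabilizers.

Fix a clean marking $\nu=(\sigma,u)$. Consider the clean markings
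$\nu'=(\sigma',u')$ for which $\nu$ and $\nu'$ are cleanings of equal or adjacent
markings. Either $\sigma'=\sigma$, or $\sigma'$ arises from a flip $x\mapsto x'$
with $x'$ within $k_1$ of $u_x$ in $\Lambda_x$. By (c), there are finitely many
such $\sigma'$. For each of them, every $u'_y$ lies in a bounded subset of
$\Lambda_y$, so by (c) again there are finitely many $\nu'$. By induction on the
radius, each ball in $\M$ contains only finitely many clean markings. Since their
stabilizers are finite, the action is metrically proper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Delta$ be a simplex of $X$, and let $\sigma=p(\Delta)$. Its link is the join
of
\begin{itemize}
\item $p^{-1}(F)$, for each piece $F$ of $\sigma$;
\item the set of transversals over $x$, which we identify with the vertex set of
$\Lambda_x$, for each $x\in\sigma$ over which $\Delta$ has only the base vertex;
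\item the base vertex $x$, for each $x\in\sigma$ over which $\Delta$ has only a
transversal.
\end{itemize}
We call factors of the last two kinds \emph{extra}. In particular, $E$ has
finitely many orbits of links. Unless $\Lk(\Delta)$ is a single factor $p^{-1}(F)$
or $\Lambda_x$, the graph $\cc(\Delta)$ has diameter at most $2$. By
Proposition~\ref{prop:action}, it remains to check the axioms of
Theorem~\ref{thm:bhms}. We take $\delta>2$.

\medskip\noindent\textbf{Ax.\ 1.}
If $\Lk(\Delta_1)\subsetneq\Lk(\Delta_2)$, then
$\Lk(\sigma_1)\subset\Lk(\sigma_2)$. If these are equal, then $\Delta_2$ has more
extra factors than $\Delta_1$. Otherwise Lemma~\ref{lem:extend}(ii) gives
$\Pi\supsetneq\sigma_2$ with $\Lk(\Pi)=\Lk(\sigma_1)$, so
$\dim\Lk(\sigma_1)<\dim\Lk(\sigma_2)$. Chains therefore have length at most
$(\xi+2)^2$.

\medskip\noindent\textbf{Ax.\ 2.}
Only the two unbounded types of link need attention. Suppose
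$\Lk(\Delta)=p^{-1}(F)$. If $y$ does not cut $F$, then by
Lemma~\ref{lem:extend}(ii) it lies in a simplex with link $F$, so every vertex
over $y$ is in $\Sat(\Delta)$. Hence $\pi_F\circ p$ is defined on $N_\Delta$. The
ends of an edge of $X^+$ lie over pointed curves that are compatible or differ by
a flip. So $\pi_F\circ p$ is coarsely Lipschitz by Proposition~\ref{prop:proj}.
The base vertices give a Lipschitz map $\G(F)\to\cc(\Delta)$ with $1$-dense image,
and $\pi_F\circ p$ is a coarse left inverse to it. Thus $\cc(\Delta)$ is
quasi-isometric to the hyperbolic graph $\G(F)$, and is quasi-isometrically
embedded in $N_\Delta$.

Suppose $\Lk(\Delta)=\Lambda_x$. The edges of $X^+$ between transversals over $x$
come from twists, so $\cc(\Delta)$ is the graph $\Lambda_x$, which is a
quasi-line. The base vertex $x$ and all vertices over neighbors of $x$ lie in
$\Sat(\Delta)$. So we may define $\psi\colon N_\Delta\to\mathbb R$ by
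$\psi(x,t)=\varphi_x(t)$, and by $\psi(v)=\varphi_x(p(v))$ when $p(v)$ crosses
$x$.

We check that $\psi$ changes boundedly along edges. For edges of $X$ and edges
coming from twists, this follows from Proposition~\ref{prop:twist}(iii) and the
definition of $\Lambda_x$. A flip $x\mapsto x'$ joins $(x,x')$ to vertices over
$x'$, and $\psi$ has the same value at both ends. Any other edge joins vertices
over pointed curves $y,y'$ that cross $x$ and differ by a flip in some
$\Lk(\rho)$. Either a vertex of $\rho$ crosses $x$, and it is compatible with both
$y$ and $y'$, or else $x\in\Lk(\rho)$. Proposition~\ref{prop:twist}(iii) covers
both cases. Since $\psi$ is coarsely Lipschitz and restricts to a quasi-isometry
on $\Lambda_x$, the embedding is quasi-isometric. All constants are uniform.

\medskip\noindent\textbf{Ax.\ 3.}
Let $\Delta,\Delta'$ lie over $\sigma,\sigma'$. Let $\D$ consist of the vertices
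of each piece $F$ for which $p^{-1}(F)$ is common, together with each $x$ for
which $\Lambda_x$ is common. Members of $\D$ are compatible with the vertices of
$\sigma$ and $\sigma'$. By Lemma~\ref{lem:extend}(i), there is
$\Pi\supset\sigma'$, with vertices compatible with all of $\D$, such that
$\Lk(\Pi)\subset\Lk(\sigma)$.

Enlarge $\Delta'$ to a simplex $\Delta''$ over $\Pi$ that contains every base
vertex, and has a transversal over $x\in\Pi$ exactly when $\Lambda_x$ is not
common. This is possible because $\Delta'$ has no transversal in a common
$\Lambda_x$. The link of $\Delta''$ is the join of $p^{-1}(\Lk\Pi)$ with some
common $\Lambda_x$, so it lies in $\Lk(\Delta)$. It contains each common
$\Lambda_x$, since $x$ lies in $\Pi$ or in $\Lk(\Pi)$. It also contains each
common $p^{-1}(F)$, since every vertex of $F$ crosses another and so cannot lie in
$\Pi$.

\medskip\noindent\textbf{Ax.\ 4.}
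Let $v,w\in\Lk(\Delta)$ be distinct and non-adjacent, and suppose they lie in
adjacent markings. If the markings differ by a twist, then $v,w$ are adjacent
vertices of some $\Lambda_x$. Complete $\Delta\cup\{v\}$ to a marking and replace
$v$ by $w$.

If they differ by a flip $x\mapsto x'$ in a piece $F$, then we may assume that
$v\in\{x,(x,x')\}$ and $w\in\{x',(x',x)\}$. Every vertex of $F$ crosses $x$ or
$x'$, while the vertices of $p(\Delta)$ are compatible with both. By
Lemmas~\ref{lem:fill} and~\ref{lem:extend}(ii), $p(\Delta)$ lies in a simplex
$\rho$ with $\Lk(\rho)=F$. Enlarge $\Delta$ to have two vertices over each vertex
of $\rho$. Adding $\{x,(x,x')\}$ or $\{x',(x',x)\}$ gives two markings that differ
by a flip, as required.
\end{proof}

\section{Applications}\label{sec:app}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) The hyperelliptic group normalizes an involution whose quotient is a sphere
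with $2g+2$ cone points. This orbifold has complexity $2g-1\ge3$.

(ii) Choose a torsion-free characteristic subgroup $\Gamma_0\le\Gamma$ of finite
index. Let $\Sigma=\mathbb H^2/\Gamma_0$ and $Q=\Gamma/\Gamma_0$, and let $H$ be
the normalizer of $Q$. Identify $\Mod(\Sigma,P)$ with $\Aut^+(\Gamma_0)$. The
preimage of $Q$ is then $\Gamma$, acting by conjugation, and $\Gamma_H$ is its
normalizer. Since $\Gamma_0$ has trivial centralizer in $\Gamma$, restriction
embeds $\Aut^+(\Gamma)$ in this normalizer. The embedding is onto, because each
element of the normalizer induces an automorphism of $\Gamma$. Thus
$\Aut^+(\Gamma)\cong\Gamma_H$, and we apply Theorem~\ref{thm:main} or
Section~\ref{sec:low}.

(iii) By Allcock \cite[Thm.~1.1]{All}, the Artin group of type $\tilde B_n$ has
index $2$ in the $n$-strand braid group $J$ of a plane with one puncture and one
cone point of order $2$. Let $G$ be the $n$-strand braid group of the
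twice-punctured plane. Then $J=G/N$, where $N$ is the normal closure of $\tau^2$
and $\tau$ moves one strand once around the second puncture.

We exchange the roles of the points. Let $O$ be an annulus with $n$ cone points of
order $2$, so that $\xi(O)=n-1\ge2$. Regard the strands as the cone points of $O$,
the first puncture and infinity as its boundary components, and the second
puncture as $P$. A thrice-punctured sphere has trivial pure mapping class group.
So $G$ is the subgroup of $\Mod(O^\circ,P)$ that preserves each boundary
component. The element $\tau$ is the Dehn twist about a curve enclosing $P$ and
one cone point. Up to inversion, it is also the push of $P$ around that cone
point. Since $G$ permutes the cone points transitively, $N$ is the kernel of the
natural map $\pi_1O^\circ\to\pi_1^{\mathrm{orb}}O$.

Let $\Sigma\to O$ be the double cover that is branched over every cone point and
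trivial over the first boundary component. Let $Q$ be its deck group and $H$ the
normalizer of $Q$. Each element of $G$ has a unique lift that fixes a chosen
preimage of $P$, and this defines a homomorphism $G\to\Gamma_H$. The preimage of
$Q$ in $\Gamma_H$ is $\pi_1^{\mathrm{orb}}O$. The homomorphism restricts to the
natural surjection $\pi_1O^\circ\to\pi_1^{\mathrm{orb}}O$, and it induces the
inclusion of a subgroup of finite index $G/\pi_1O^\circ\to H/Q$. Its kernel is
therefore $N$, and its image has finite index. So $J$, and with it the Artin
group, is isomorphic to a subgroup of finite index in $\Gamma_H$, and
Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
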